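\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof for the Muskat problem with a large slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Cameron, Chen, Hu, Nguyen and Xu on the two-dimensional Muskat equation with Lipschitz data satisfying $\beta_\sigma(f_0')<1$. Moduli of continuity are replaced by an exact identity, which shows that the curvature of the interface in a Lorentzian metric obeys a maximum principle. Existence, smoothness and the estimates are obtained for all such data. Uniqueness is obtained for a strictly larger class of data than the original proof covers, though not for all such data.
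\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Muskat problem \cite{Mus} concerns two immiscible fluids that move through a porous medium according to Darcy's law. We work in two dimensions, with equal viscosities and with the heavier fluid below the graph of $f(t,\cdot)$. Once the physical constants are normalized, the formulation of C\'ordoba and Gancedo \cite{CG07} is
\begin{equation}\label{E1}
\partial_tf=\mathrm{P.V.}\int_{\mathbb R}\frac{\Delta_hf_x}{1+(\Delta_hf)^2}\,dh,
\qquad \Delta_hf(x)=\frac{f(x+h)-f(x)}{h}.
\end{equation}
The rescaling $f\mapsto\ell^{-1}f(\ell t,\ell x)$ preserves both the equation and the slope, so Lipschitz data are critical.

Local well-posedness is known in subcritical spaces \cite{CG07,CGSV,Mat}, in $H^{3/2}$ \cite{AN}, and for $C^1$ data \cite{CNX}. Large solutions can turn over \cite{CCFGL}. Global weak solutions exist when the slope is less than one \cite{CCGS} and when the data are monotone \cite{DLL}. Cameron \cite{Cam19} united these two cases under the condition $(\sup f_0')(\sup -f_0')<1$, and obtained global classical solutions with $|f_{xx}|\le C/t$. Cameron, Chen, Hu, Nguyen and Xu \cite{CCHNX} showed that, for a short time, it is enough to impose this condition on intervals of a fixed length.

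In both \cite{Cam19} and \cite{CCHNX}, the bound on $f_{xx}$ comes from the method of Kiselev, Nazarov and Volberg \cite{KNV}. One compares the drift and the kernel at two points, and designs a modulus of continuity for $f_x$ that absorbs the differences. In \cite{CCHNX} the modulus is also needed to control the slope, so the estimates are closed together by a bootstrap. A pointwise maximum principle for $f_{xx}$ was found by Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV}. It requires a small slope, or a modulus of continuity known in advance.

In the present work, we show that a suitable weight removes this requirement. Put
\[
Q(u)=1+\lambda u-u^2,\qquad w=\frac{f_{xx}}{Q(f_x)^{3/2}}.
\]
Cameron's condition says that $\inf Q(f_0')>0$ for some $\lambda\in\mathbb R$. The graph is then spacelike for the Lorentzian metric $dx^2+\lambda\,dx\,dy-dy^2$, and $w$ is its curvature up to a constant factor. Lemma \ref{identity} shows that, apart from a transport term,
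\[
\partial_tw=3\int_{\mathbb R}K\,(\gamma\bar w-w)\,\frac{dh}{h^2},
\]
where $K>0$, $|\gamma|\le1$, and $\bar w$ is an average of $w$ between $x$ and $x+h$. At a point where $w=M:=\|w\|_{L^\infty}$, the integrand is nonpositive. Moreover $|\bar w|\le C/|h|$, so $M'\le-cM^2$ and $M\le C/t$. To localize, we let $\lambda$ depend on $x$. The slope is controlled beforehand by a barrier, with no information on the curvature.

Several ingredients come from earlier work. The equation for the slope, and the role of its sign, are those of \cite{Cam19}. Comparing the slope with a smooth function appears in \cite{CNX}. Weighting a curvature by a function of the gradient is classical for geometric flows, see \cite{EH}, and $\bar w$ is a Lorentzian analogue of the two-point curvature of Andrews \cite{And}. The quadratic gain at a maximum is the nonlinear lower bound of Constantin and Vicol \cite{CV}, used for \eqref{E1} in \cite{CGSV}. Our uniqueness proof is a local form of the comparison arguments in \cite{CGSV,Cam20,CNX}. To our knowledge, the identity \eqref{weq} is new.

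We now fix notation. Let $\chi$ be a smooth even function with $0\le\chi\le1$ and $|\chi'|\le2$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. As in \cite{CCHNX}, set
\[
\chi_{\sigma,z}(x)=\chi\Big(\frac{x-z}{\sigma}\Big),\qquad
\beta_\sigma(g)=\sup_{z\in\mathbb R}\Big(\sup(\chi_{\sigma,z}g)\,\sup(-\chi_{\sigma,z}g)\Big).
\]
Suprema and infima of $L^\infty$ functions are essential ones. A \emph{classical solution} on $[0,T]$ is a function $f\in C([0,T]\times\mathbb R)\cap L^\infty([0,T];W^{1,\infty})$ such that, for $t>0$, the derivatives $f_t,f_x,f_{xx}$ are continuous and \eqref{E1} holds pointwise.

\begin{theorem}\label{thm}
Suppose that $f_0\in W^{1,\infty}(\mathbb R)$ and $\sigma,\varepsilon_0>0$ satisfy
\begin{equation}\label{hyp}
\beta_\sigma(f_0')\le1-\varepsilon_0.
\end{equation}
There are $T_0,C_0>0$, depending only on $\|f_0\|_{W^{1,\infty}}$, $\varepsilon_0$ and $\sigma$, and a classical solution $f\in C([0,T_0]\times\mathbb R)\cap C^\infty((0,T_0]\times\mathbb R)$ with $f(0)=f_0$, such that
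\[
\sup_{t\in[0,T_0]}\beta_\sigma(f_x(t))\le1-\frac{\varepsilon_0}{2},
\qquad
\sup_x|f_x(t,x)-f_x(t,x-\alpha)|\le\frac{C_0|\alpha|}{t}
\]
for all $t\in(0,T_0]$ and $\alpha\in\mathbb R$.
\end{theorem}

\begin{theorem}\label{thmu}
Let $f$ be the solution of Theorem \ref{thm}, and let $\tilde f$ be a classical solution on $[0,T]$, $T\le T_0$, with $\tilde f(0)=f_0$. Then $\tilde f=f$ on $[0,T]$ in each of the following cases.
\begin{enumerate}
\item[(i)] $f_0'$ is uniformly continuous.
\item[(ii)] $\tilde f$ is smooth for $t>0$, with $\sup_t\beta_\sigma(\tilde f_x)<1$ and $\sup_tt\|\tilde f_{xx}\|_{L^\infty}<\infty$, and there are $\sigma_1,\varepsilon_1>0$ such that
\begin{equation}\label{hypu}
f_0'(y)^2-2f_0'(x)f_0'(y)\le1-\varepsilon_1\quad\text{for a.e. $x,y$ with }|x-y|\le2\sigma_1.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{hypu} allows corners. For example, it holds if $f_0'$ oscillates by at most a constant less than $1$ on all intervals of some fixed length.

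\begin{remark}
Theorem \ref{thm} contains every assertion of \cite[Theorem 1.1]{CCHNX} other than uniqueness. That theorem states uniqueness without qualification. Its proof \cite[Section 2.2]{CCHNX} assumes that $f_x$ has one modulus of continuity on all of $[0,T]$, and so applies only when $f_0'$ is uniformly continuous. Theorem \ref{thmu}(i) recovers that result: such a solution satisfies $\beta_\sigma(f_x(t))\le1/4$ for a fixed small $\sigma$, and (i) can be applied on consecutive intervals of a fixed length. Part (ii) goes further. For data satisfying \eqref{hyp} but not \eqref{hypu}, we do not prove uniqueness, and we know of no proof that covers all such data. In this respect we fall short of the literal statement in \cite{CCHNX}. The separate higher-dimensional theorem of that paper is not considered here.
\end{remark}

\section{Proof of Theorem \ref{thm}}

At a given point $(t,x)$, we write
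\[
p=f_x(x),\qquad a=\Delta_hf(x)
\]
for the slopes of the tangent and of the chord. Integrals in $h$ are principal values at infinity. Note that $-f$ is a solution whenever $f$ is.

Since $\Delta_hf_x=\partial_ha+(a-p)/h$ and $\int\partial_h\arctan a\,dh=0$ for bounded $f$, equation \eqref{E1} is equivalent to
\begin{equation}\label{E2}
\partial_tf=\int_{\mathbb R}\frac{a-p}{1+a^2}\,\frac{dh}{h}.
\end{equation}
The bound $|a|\le2\|f\|_{L^\infty}/|h|$ gives
\begin{equation}\label{tail}
\bigg|\int_{|h|>r}\frac{dh}{h(1+a^2)}\bigg|
=\bigg|\int_{|h|>r}\frac{a^2}{1+a^2}\,\frac{dh}{h}\bigg|
\le\frac{4\|f\|_{L^\infty}^2}{r^2}.
\end{equation}
If a classical solution satisfies $|f_{xx}|\le C/t$, then $|a-p|\le C\min\{1,|h|/t\}$. Together with \eqref{tail}, this gives
\begin{equation}\label{log}
\int_{|h|\le1}|a-p|\,\frac{dh}{|h|}+|\partial_tf|\le C\log(2+1/t).
\end{equation}

The only result we quote is the standard theory for smooth data. Call a solution \emph{regular} if it is $C^1$ in time with values in $H^k(\mathbb R)$ for every $k$.

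\begin{proposition}[{\cite{CG07}, \cite[Theorem 1.2]{CGSV}}]\label{local}
Every datum in $C_c^\infty(\mathbb R)$ has a regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|f_x(t)\|_{L^\infty}+\|f_{xx}(t)\|_{L^\infty}$ is unbounded as $t\to T^*$.
\end{proposition}

For a regular solution, $\|f(t)\|_{L^\infty}$ is nonincreasing, as observed in \cite{CG09}. Indeed, at a maximum of $f$ we have $p=0$ and $a/h\le0$ in \eqref{E2}.

The proof rests on four lemmas. Unless stated otherwise, constants depend only on $\|f_0\|_{W^{1,\infty}}$, $\varepsilon_0$ and $\sigma$. The first lemma turns \eqref{hyp} into a pair of smooth barriers.

\begin{lemma}\label{barrier}
There are $\delta>0$ and smooth functions $P,N\ge2\delta$, with $\|P\|_{C^2}+\|N\|_{C^2}\le C$, such that for all $x,z\in\mathbb R$,
\begin{gather}
-N(x)+2\delta\le f_0'(y)\le P(x)-2\delta\quad\text{for a.e. }y\in(x-\delta,x+\delta),\label{b1}\\
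\sup(\chi_{\sigma,z}P)\,\sup(\chi_{\sigma,z}N)\le1-\varepsilon_0/2.\label{b2}
\end{gather}
In particular $PN\le1-\varepsilon_0/2$, and $-N\le g\le P$ implies $\beta_\sigma(g)\le1-\varepsilon_0/2$.
\end{lemma}

\begin{lemma}\label{slope}
Let $f$ be a classical solution that is smooth for $t>0$. Fix $t>0$ and assume $\|f(t)\|_{W^{1,\infty}}\le L$ and $\beta_\sigma(f_x(t))\le1-\varepsilon$, where $\varepsilon>0$. Let $\varphi\in C^2(\mathbb R)$. Suppose that $u=f_x(t)-\varphi$ attains its maximum at $x$, and that $|\varphi'(x)|+\|\varphi''\|_{L^\infty}\le L$. Then
\[
\partial_tf_x(t,x)\le C_1-c_1\int_{|h|\le r_1}\frac{u(x)-\bar u(h)}{h^2}\,dh\le C_1,
\qquad \bar u(h)=\frac1h\int_x^{x+h}u,
\]
where $C_1,c_1,r_1>0$ depend only on $L,\varepsilon,\sigma$.
\end{lemma}

\begin{lemma}\label{curv}
Let $f$ be a regular solution on $[0,T]$, $T\le1$, with $|f|\le\|f_0\|_{L^\infty}$ and $-N\le f_x\le P$. Then $\|f_{xx}(t)\|_{L^\infty}\le C_0/t$ for $0<t\le T$.
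\end{lemma}

\begin{lemma}\label{higher}
Let $k\ge3$, and let $f$ be a regular solution on $[s,T]$ with $|\partial_x^jf|\le A$ for $0\le j\le k-1$. Then $\|\partial_x^kf(t)\|_{L^\infty}\le C(k,A)\big(1+(t-s)^{-1}\big)$ for $s<t\le T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\phi_\eta\ge0$ be a standard mollifier supported in $[-\eta,\eta]$, and set $f_0^n=(\chi(\cdot/n)f_0)*\phi_{1/n}$. Then $f_0^n\to f_0$ locally uniformly and $|f_0^n|\le\|f_0\|_{L^\infty}$. By \eqref{b1} and $P,N\ge2\delta$, for large $n$ we have
\[
-N+\delta\le(f_0^n)'\le P-\delta.
\]
Let $f^n$ be the regular solution with this datum, defined on $[0,T_n^*)$. Let $C_1$ be given by Lemma \ref{slope} with $\varepsilon=\varepsilon_0/2$ and $L=\|f_0\|_{L^\infty}+\|P\|_{C^2}+\|N\|_{C^2}$. Put $T_0=\min\{1,\delta/(4C_1)\}$. We claim that
\[
-N+\frac\delta2-2C_1t<f_x^n<P-\frac\delta2+2C_1t
\qquad\text{for }t\le T_0,\ t<T_n^*.
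\]
If not, then since $f_x^n$ vanishes at infinity, there is a first time $t>0$ at which equality holds at some point. By symmetry, assume that it holds on the right. At that time $-N\le f_x^n\le P$. At that point $f_x^n-P$ is maximal and $\partial_tf_x^n\ge2C_1$, which contradicts Lemma \ref{slope}.

Thus $-N\le f_x^n\le P$, and Lemma \ref{curv} gives $|f_{xx}^n|\le C_0/t$. By Proposition \ref{local}, $T_n^*>T_0$. By Lemma \ref{higher} and induction, each $\partial_x^kf^n$ is bounded on $[s,T_0]\times\mathbb R$ for every $s>0$, uniformly in $n$. By \eqref{log}, the $f^n$ are equicontinuous on $[0,T_0]\times\mathbb R$. A subsequence therefore converges locally uniformly to a continuous $f$ with $f(0)=f_0$. By interpolation, all $x$-derivatives converge locally uniformly for $t>0$. The bounds $-N\le f_x\le P$ and $|f_{xx}|\le C_0/t$ pass to the limit, and give the two estimates of the theorem.

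It remains to check the equation. Add $p\,h^{-1}\mathbf 1_{|h|>1}$, which has principal value zero, to the integrand of \eqref{E2}. The integrand becomes
\[
\frac{\int_0^1(1-\xi)f_{xx}(x+\xi h)\,d\xi}{1+a^2}\quad(|h|\le1),
\qquad
\frac{a+pa^2}{h(1+a^2)}\quad(|h|>1).
\]
For $f^n$ and $t\ge s$, this is $O((1+h^2)^{-1})$ uniformly in $n$. So $f$ solves \eqref{E2}, by dominated convergence. Each $(t,x)$-derivative of the integrand has the same decay once the derivatives of $f$ occurring in it are bounded. Induction on the number of time derivatives gives $f\in C^\infty((0,T_0]\times\mathbb R)$.
\end{proof}

\subsection{Establishing the main estimates}
We prove Lemmas \ref{barrier}--\ref{curv} here. Lemma \ref{higher} does not involve \eqref{hyp} and is proved in the Appendix.

\begin{proof}[Proof of Lemma \ref{barrier}]
Let $S_r^\pm(x)=\sup_{|y-x|<r}\max\{\pm f_0'(y),0\}$, and define
\[
P=2\delta+S^+_{2\delta}*\phi_\delta,\qquad N=2\delta+S^-_{2\delta}*\phi_\delta.
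\]
Then $S_\delta^+\le P-2\delta\le S_{3\delta}^+$ and $S_\delta^-\le N-2\delta\le S_{3\delta}^-$. The lower bounds give \eqref{b1}. The upper bounds and $|\chi_{\sigma,z}'|\le2/\sigma$ give
\[
\sup(\chi_{\sigma,z}P)\le\sup(\chi_{\sigma,z}f_0')+2\delta+6\delta\sigma^{-1}\|f_0'\|_{L^\infty},
\]
and likewise for $N$ and $-f_0'$. Hence \eqref{b2} follows from \eqref{hyp} when $\delta$ is small.
\end{proof}

Next we differentiate \eqref{E2} in $x$, keeping $y=x+h$ fixed. Put
\[
\tau=1+ip,\qquad Z=y-x+i\big(f(y)-f(x)\big)=h(1+ia).
\]
Then $\partial_xZ=-\tau$, $\partial_x\tau=if_{xx}$, and
\begin{gather*}
\frac\tau Z=\frac{(1+ap)-i(a-p)}{h(1+a^2)},\\
\partial_x\frac\tau Z=\frac{\tau^2}{Z^2}+\frac{if_{xx}}{Z},\qquad
\partial_x^2\frac\tau Z=\frac{2\tau^3}{Z^3}+\frac{3if_{xx}\tau}{Z^2}+\frac{if_{xxx}}{Z}.
\end{gather*}
The integrand of \eqref{E2} is $-\operatorname{Im}(\tau/Z)$. For smooth bounded $f$ it is smooth in $(x,y)$, including on the diagonal. Its $j$-th derivative in $x$ is $-\partial_x^{j+1}f(x)/y+O(y^{-2})$ as $|y|\to\infty$, locally uniformly in $x$. So we may differentiate under the principal value. Using $(1+ap)^2+(a-p)^2=(1+a^2)(1+p^2)$, we find
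\begin{align}
\partial_tf_x&=\int_{\mathbb R}\bigg[\frac{2(a-p)(1+ap)}{h^2(1+a^2)^2}-\frac{f_{xx}}{h(1+a^2)}\bigg]dh,\label{d1}\\
\partial_tf_{xx}&=\int_{\mathbb R}\bigg[\frac{6\gamma(1+p^2)(a-p)}{h^3(1+a^2)^2}-\frac{3(1-a^2+2ap)f_{xx}}{h^2(1+a^2)^2}-\frac{f_{xxx}}{h(1+a^2)}\bigg]dh,\label{d2}
\end{align}
where
\[
\gamma=1-\frac43\,\frac{(a-p)^2}{(1+a^2)(1+p^2)}\in\Big[-\frac13,1\Big].
\]

\begin{proof}[Proof of Lemma \ref{slope}]
Here constants depend on $L,\varepsilon,\sigma$. At the maximum, $f_{xx}(x)=\varphi'(x)$ is bounded by $L$. By Taylor's formula for $\varphi$,
\[
m:=\frac{2(a-p)-hf_{xx}}{h^2}=-2\,\frac{u(x)-\bar u(h)}{h^2}+O(1).
\]
In terms of $m$, the integrand of \eqref{d1} equals
\[
\frac{\big(1+ap-\frac12ahf_{xx}\big)m-\frac12af_{xx}^2}{(1+a^2)^2}.
\]
The bound on $\beta_\sigma$ gives $1+f_x(x)f_x(y)\ge\varepsilon$ for $|x-y|\le\sigma$. Averaging in $y$, we get $1+ap\ge\varepsilon$ for $|h|\le\sigma$. So the coefficient of $m$ lies between two positive constants for $|h|\le r_1$, if $r_1$ is small. By \eqref{tail}, the range $|h|>r_1$ contributes at most a constant. This proves the first inequality. The second holds because $\bar u(h)\le u(x)$.
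\end{proof}

The next lemma is the main point of the paper.

\begin{lemma}\label{identity}
Let $f$ be a regular solution, let $Q(u)=1+\lambda u-u^2$ with $\lambda$ constant, and let $w=f_{xx}Q(f_x)^{-3/2}$ wherever $Q(f_x)>0$. At any such point,
\begin{equation}\label{weq}
\partial_tw=\int_{\mathbb R}\bigg[\frac{3K(\gamma\bar w-w)}{h^2}-\frac{w_x}{h(1+a^2)}\bigg]dh,
\end{equation}
where
\[
K=\frac{(1+p^2)\,Q(a)}{(1+a^2)^2\,Q(p)},\qquad
\bar w=\frac{2(a-p)}{h\,Q(a)\,Q(p)^{1/2}},
\]
and the factor $Q(a)$ is cancelled in the product $K\bar w$. If $Q(f_x)>0$ on the segment from $x$ to $x+h$, then
\begin{equation}\label{avg}
\bar w=\iint_{0<s<s'<1}w(x+sh)\,\omega\,ds\,ds',\qquad
\omega=\frac{2B\big(f_x(x+sh),f_x(x+s'h)\big)}{Q(a)},
\end{equation}
where $B(u,v)=1+\frac\lambda2(u+v)-uv$, and $\omega$ is a probability density.
\end{lemma}

\begin{proof}
We have $\partial_tw=Q(p)^{-3/2}\partial_tf_{xx}-\frac32wQ'(p)Q(p)^{-1}\partial_tf_x$. Insert \eqref{d1} and \eqref{d2}. Their last terms combine into the last term of \eqref{weq}, and the first term of \eqref{d2} gives $3K\gamma\bar w/h^2$. The remaining two terms add up to $-3Kw/h^2$, because
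\[
(1-a^2+2ap)\,Q(p)+(a-p)(1+ap)\,Q'(p)=(1+p^2)\,Q(a).
\]
To check this, put $d=a-p$, so that $1-a^2+2ap=1+p^2-d^2$ and $1+ap=1+p^2+pd$. The left side is then
\[
(1+p^2)\big(Q(p)+dQ'(p)\big)+d^2\big(pQ'(p)-Q(p)\big).
\]
Now use $pQ'(p)-Q(p)=-(1+p^2)$ and $Q(a)=Q(p)+dQ'(p)-d^2$. This proves \eqref{weq}.

For \eqref{avg}, note that
\[
2B(u,v)=Q(u)+Q(v)+(u-v)^2,\qquad
\frac{\partial}{\partial u}\,\frac{u-v}{Q(u)^{1/2}}=\frac{B(u,v)}{Q(u)^{3/2}}.
\]
By the first formula, the numerator of $\omega$ is positive. Since $B$ is symmetric and affine in each variable, the integral of this numerator over the triangle is $B(a,a)=Q(a)$. So $\omega$ is a probability density. By the second formula,
\[
h\int_0^{s'}B\big(f_x(x+sh),f_x(x+s'h)\big)\,w(x+sh)\,ds=\frac{f_x(x+s'h)-p}{Q(p)^{1/2}}.
\]
Integrating over $0<s'<1$ gives \eqref{avg}.
\end{proof}

We will use the following elementary principle twice. Let $v\in C^1([s,T];C_0(\mathbb R))$ and $M_0,c>0$. Suppose that $\partial_t|v|\le-cv^2$ at every point where $|v(t,x)|=\|v(t)\|_{L^\infty}\ge M_0$. Then
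\begin{equation}\label{ode}
\|v(t)\|_{L^\infty}<M_0+\frac1{c(t-s)}\qquad\text{for }s<t\le T.
\end{equation}
Indeed, at a first point of equality we would have $\partial_t|v|\ge-c^{-1}(t-s)^{-2}>-cv^2$.

\begin{proof}[Proof of Lemma \ref{curv}]
Let $\lambda=P-N$ and $Q^y(u)=1+\lambda(y)u-u^2$. At every point $y$,
\[
Q^y(f_x(y))=1-PN+(P-f_x)(f_x+N)\ge\varepsilon_0/2.
\]
Define
\[
W(t,y)=\frac{f_{xx}(t,y)}{Q^y(f_x(t,y))^{3/2}},\qquad M=\|W(t)\|_{L^\infty}.
\]
Then $M$ is comparable to $\|f_{xx}(t)\|_{L^\infty}$. By \eqref{ode} and the symmetry $(f,P,N)\mapsto(-f,N,P)$, it suffices to prove that $\partial_tW(t,x)\le-cM^2$ whenever $W(t,x)=M$ and $M\ge1$ is large.

Fix such a point, and apply Lemma \ref{identity} with the frozen polynomial $Q=Q^x$. Then $w=W$ and $\partial_tw=\partial_tW$ at $x$. Denote the integrand of \eqref{weq} by $I(h)$. Since $\lambda$ is Lipschitz, there is a constant $r>0$ such that $Q(f_x(y))\ge\varepsilon_0/4$ for $|y-x|\le r$. By concavity, $Q(a)\ge\varepsilon_0/4$ for $|h|\le r$. Hence
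\begin{equation}\label{Kbd}
c_2\le K\le C,\qquad|\bar w|\le\frac{C_2}{|h|}\qquad\text{for }|h|\le r.
\end{equation}

\emph{Short chords.} On $[x-r,x+r]$ we have $w=\theta W$, where
\[
\theta(y)=\bigg(1+\big(\lambda(y)-\lambda(x)\big)\frac{f_x(y)}{Q(f_x(y))}\bigg)^{3/2}.
\]
The function $f_x/Q(f_x)$ is bounded there, with Lipschitz constant at most $CM$. Thus $\theta(x+h)=1+\nu h+O(Mh^2)$, with $|\nu|\le C$. Since $|W|\le M$ and $W_x(x)=0$, we get
\[
w_x(x)=M\nu,\qquad|w(x+h)|\le M(1+\nu h+CMh^2).
\]
In \eqref{avg} we have $\omega=2+O(M|h|)$, so $\iint s\,\omega\,ds\,ds'=\frac13+O(M|h|)$. Therefore
\[
|\bar w|\le M\Big(1+\frac{\nu h}3+CMh^2\Big).
\]
Since $|\gamma|\le1$, it follows that
\[
I(h)\le\frac{M\nu}{h}\Big(K-\frac1{1+a^2}\Big)+CM^2\le CM^2\qquad\text{for }|h|\le r.
\]
In the last step we used that the bracket vanishes when $a=p$, and that $|a-p|\le CM|h|$.

\emph{Intermediate chords.} If $2C_2/M\le|h|\le r$, then $|\bar w|\le M/2$ by \eqref{Kbd}. After decreasing the constant $r$, we get
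\[
I(h)\le-\frac{3c_2M}{2h^2}+\frac{M|\nu|}{|h|}\le-\frac{c_2M}{h^2}.
\]

\emph{Long chords.} For $|h|>r$, both $K$ and $K\bar w$ are bounded. By \eqref{tail}, this range contributes at most $CM$.

Adding the three ranges, for $M\ge2C_2/r$ we obtain
\[
\partial_tW(t,x)\le CM^2\,\frac{4C_2}{M}-2c_2M\Big(\frac M{2C_2}-\frac1r\Big)+CM
\le-\frac{c_2}{C_2}M^2+CM.
\]
For large $M$ this is at most $-cM^2$, as required.
\end{proof}

\subsection{Uniqueness}
We first show that, for small times, the slope stays near the local range of $f_0'$. For $\rho>0$, let $J_\rho(z)$ be the closed interval between the infimum and the supremum of $f_0'$ on $[z-\rho,z+\rho]$.

\begin{lemma}\label{trace}
Let $f$ be a classical solution with datum $f_0$, smooth for $t>0$, with $\sup_t\beta_\sigma(f_x)<1$ and $\sup_tt\|f_{xx}\|_{L^\infty}<\infty$. For all $\rho,\eta>0$ there are $t_0,r>0$ such that
\[
\operatorname{dist}\big(f_x(t,y),J_\rho(z)\big)\le2\eta\qquad\text{whenever }0<t\le t_0,\ |y-z|\le r.
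\]
\end{lemma}

\begin{proof}
Constants may depend on $f,\rho,\eta$, but not on $z$. Let $|f_x|\le L$, with $L>0$, and put $\varphi(y)=\max J_\rho(z)+2L\rho^{-2}(y-z)^2$. Then $f_0'\le\varphi$ a.e., and $u=f_x(t)-\varphi$ attains its maximum $\mu(t)\le2L$ at some $x_t\in[z-\rho,z+\rho]$. The function $\mu$ is locally Lipschitz for $t>0$, and $\mu'(t)=\partial_tf_x(t,x_t)$ for a.e.\ $t$.

By \eqref{log}, $\|f(t)-f_0\|_{L^\infty}\le E(t):=Ct\log(2+1/t)$. In the notation of Lemma \ref{slope},
\[
\bar u(h)\le\Delta_h\big(f(t)-f_0\big)(x_t)\le2E(t)/|h|.
\]
If $\mu(t)\ge\eta$, then $\mu(t)-\bar u(h)\ge\eta/2$ for $|h|\ge4E(t)/\eta$. For small $t_0$, Lemma \ref{slope} therefore gives
\[
\mu'(t)\le-c/E(t)\qquad\text{for a.e. $t\le t_0$ with }\mu(t)\ge\eta.
\]
Suppose that $\mu(t_1)>\eta$ for some $t_1\le t_0$. Integrating backward, we get $\mu(t)\ge\eta+c\int_t^{t_1}ds/E(s)$, which tends to infinity as $t\to0$. This contradicts $\mu\le2L$. Hence $f_x(t)\le\varphi+\eta$ for $t\le t_0$. Choose $r$ with $2Lr^2\rho^{-2}\le\eta$, and repeat the argument for $-f$.
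\end{proof}

\begin{proof}[Proof of Theorem \ref{thmu}]
Constants may now depend on both solutions. Let $g=\tilde f-f$ and $\tilde a=\Delta_h\tilde f$. A direct computation gives
\[
\frac{\tilde a-\tilde f_x}{1+\tilde a^2}-\frac{a-p}{1+a^2}=\kappa\,\Delta_hg-\frac{g_x}{1+\tilde a^2},
\qquad
\kappa=\frac{1+p^2-(a-p)(\tilde a-p)}{(1+a^2)(1+\tilde a^2)}.
\]
We claim that there is $r\in(0,1]$ such that $\kappa\ge0$ for all $t>0$, all $x$ and $|h|\le r$.

Consider first small times $t\le t_0$. In case (i), the intervals $J_\rho(z)$ are uniformly short when $\rho$ is small. Lemma \ref{trace} then makes $|a-p|$ as small as we wish, while $\tilde a-p$ is bounded. In case (ii), write the numerator of $\kappa$ as $1-a\tilde a+p(a+\tilde a)$. It is affine in each of $a,\tilde a,p$, so its minimum over the cube $J_{\sigma_1}(x)^3$ is attained at a vertex. At a vertex it equals $1+p^2$, unless $a=\tilde a\ne p$. In that case it equals $1-a^2+2ap$, which is at least $\varepsilon_1$ by \eqref{hypu}. Now apply Lemma \ref{trace} to both solutions, with $\rho=\sigma_1$ and $\eta$ small. Finally, for $t\ge t_0$ we have $|a-p|\le C_0r/t_0$ in either case, and it suffices to decrease $r$. This proves the claim.

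Subtracting the two equations \eqref{E2}, we get
\begin{equation}\label{geq}
\partial_tg=b\,g_x+\int_{\mathbb R}\kappa\,\frac{g(x+h)-g(x)-hg_x(x)\mathbf 1_{|h|\le r}}{h^2}\,dh,
\end{equation}
where
\[
b=-\int_{|h|\le r}\frac{(a-p)(a+\tilde a)}{(1+a^2)(1+\tilde a^2)}\,\frac{dh}{h}-\int_{|h|>r}\frac{dh}{h(1+\tilde a^2)}.
\]
Here $|\kappa|\le C$, and $|b|\le Ct^{-1/2}$ by \eqref{tail} and \eqref{log}.

Let $\Psi=\eta\,e^{\Lambda\sqrt t}(1+x^2)^{1/4}$, with $\eta,\Lambda>0$. The function $g$ is bounded and continuous, and $g(0)=0$. So if $|g|<\Psi$ fails, there is a first time $t>0$ at which $|g|=\Psi$ at some point $x$. As \eqref{geq} is linear in $g$, we may assume that $g=\Psi$ there. Then $|g_x|=|\Psi_x|\le\Psi$ at that point. The numerator in \eqref{geq} is at most $h^2\Psi(t,x)$ for $|h|\le r$. Its absolute value is at most $(2+|h|^{1/2})\Psi(t,x)$ for $|h|>r$. Hence
\[
\frac{\Lambda}{2\sqrt t}\,\Psi\le\partial_tg\le\frac{C}{\sqrt t}\,\Psi,
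\]
with $C$ independent of $\eta$ and $\Lambda$. This is impossible for $\Lambda>2C$. Letting $\eta\to0$ gives $g=0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{higher}]
Constants depend on $k$ and $A$, and we may assume $A\ge1$. Let $v=\partial_x^kf$. The integrand of \eqref{E1} is $\partial_x\arctan\Delta_hf$. Differentiating $k$ times with $h$ fixed, we get
\[
\partial_tv=\int_{\mathbb R}\frac{\Delta_hv_x}{1+a^2}\,dh+\int_{\mathbb R}R\,dh,
\]
where $R$ is a finite sum of terms
\[
F(a)\prod_{i=1}^l\Delta_h\partial_x^{j_i}f,\qquad l\ge2,\quad j_i\ge1,\quad\sum_ij_i=k+1,
\]
with $F$ bounded. Suppose that $v(x)=V:=\|v(t)\|_{L^\infty}\ge1$, and put $D(h)=V-v(x+h)\in[0,2V]$. Since $v_x(x)=0$, we have $\Delta_hv_x=-D'(h)/h$ and $D(h)=O(h^2)$. Integration by parts gives
\[
\int_{\mathbb R}\frac{\Delta_hv_x}{1+a^2}\,dh
=-\int_{\mathbb R}\bigg(\frac1{1+a^2}+\frac{2a\,(f_x(x+h)-a)}{(1+a^2)^2}\bigg)\frac{D(h)}{h^2}\,dh.
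\]
The second fraction in the bracket is $O(\min\{1,|h|\})$.

A term of $R$ with some $j_i=k$ has the form $F(a)\,\Delta_hv\,\Delta_hf_x$. It is bounded by $C\min\{1,|h|\}D(h)/h^2$. In every other term, each difference quotient is at most $2A/|h|$ in absolute value. It is also at most $A$ if $j_i\le k-2$, and at most $V$ if $j_i=k-1$. The latter occurs at most twice, since $3(k-1)>k+1$. Such a term is therefore bounded by $C\min\{V,1/|h|\}^2$, whose integral is at most $CV$. For a small constant $r>0$, we conclude that
\[
\partial_tv(x)\le CV-c\int_{|h|\le r}\frac{D(h)}{h^2}\,dh.
\]
If $V$ is large, then $\ell=4A/V\le r$. Since $|\partial_x^{k-1}f|\le A$,
\[
\int_0^\ell\frac{D(h)}{h^2}\,dh\ge\frac1{\ell^2}\int_0^\ell D(h)\,dh\ge\frac{V\ell-2A}{\ell^2}=\frac{V^2}{8A}.
\]
Thus $\partial_tv(x)\le-cV^2$ for large $V$. The same argument applies to $-f$, and \eqref{ode} gives the result.
\end{proof}

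\end{document}
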